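\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\cH{{\mathcal H}}
\newcommand\cR{{\mathcal R}}
\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand\e{{\mathbf e}}
\newcommand\f{{\mathbf f}}
\newcommand\tq{{\tilde q}}
\newcommand\tm{{\tilde m}}
\newcommand\tk{{\tilde k}}
\newcommand\ord{\operatorname{ord}}
\newcommand\den{\operatorname{den}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[An identity theorem for quantum invariants]{An identity theorem for quantum invariants in the cyclotomic completion}
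\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro conjectured that the $sl_2$ Witten-Reshetikhin-Turaev invariants of an integral homology $3$-sphere at any infinite set of roots of unity determine its unified invariant, and hence its invariants at all roots of unity. The corresponding statement for arbitrary elements of the cyclotomic completion of $\Z[q]$ is false. We prove the conjecture for every infinite set whose orders do not converge to $0$ in $\widehat\Z$. In particular, it holds without restriction for the $SO(3)$ invariants. The result applies to every element of the cyclotomic completion that is a limit of $q$-hypergeometric multisums. It implies, for example, that the Kashaev invariant $\langle K\rangle_n$ of every knot is nonzero for all large odd $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the zeros of elements of Habiro's ring
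\[
\cH=\varprojlim_n\Z[q]/((q)_n),\qquad (q)_n=(1-q)(1-q^2)\cdots(1-q^n).
\]
An element $f\in\cH$ has a value and a Taylor series at every root of unity. Habiro \cite{H1} proved that $f$ is determined by any one of these series. He also proved that it is determined by its values on a set $Z$ of roots of unity which has a \emph{limit point}, that is, a root of unity $\xi$ such that $\zeta/\xi$ has prime power order for infinitely many $\zeta\in Z$. He conjectured that every infinite $Z$ suffices \cite[\S6]{H1}.

The motivation was topological. An integral homology sphere $M$ has an invariant $J_M\in\cH$ whose value at $\zeta$ is the $sl_2$ Witten-Reshetikhin-Turaev (WRT) invariant $\tau_\zeta(M)$ \cite{H2}, and the conjecture would imply that
\begin{equation}\label{eq:conj}
\text{the $\tau_\zeta(M)$ at any infinitely many $\zeta$ determine $J_M$.}
\end{equation}
Habiro later found that the conjecture on $\cH$ fails as badly as possible: on every set without a limit point, some nonzero element vanishes \cite[\S\S1.2, 12]{H2}. The topological conjecture \eqref{eq:conj} was left open there. As far as we know, it has not been proved for a single set without a limit point, for instance for the roots of unity of orders $3\cdot5,\ 7\cdot11,\ 13\cdot17,\ldots$.

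We show that the elements of $\cH$ which occur in topology are far more rigid than general ones. We work with the subring of \emph{hypergeometric} elements, the limits in $\cH$ of finite $q$-hypergeometric multisums (Section~\ref{sec:hyp}). It contains every $J_M$. It also contains, for every knot $K$, the element whose value at $\exp(2\pi i/n)$ is the Kashaev invariant $\langle K\rangle_n$. For $f\in\cH$ set
\[
N(f)=\{n\ge1\mid f\text{ vanishes at the primitive $n$th roots of unity}\}.
\]
Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{If $f\ne0$ is hypergeometric, then for each $k\ge1$ all but finitely many elements of $N(f)$ are divisible by $k$.}
\end{quote}
Hence \eqref{eq:conj} holds for every set $Z$ such that, for some $k$, infinitely many elements of $Z$ have order not divisible by $k$. The $SO(3)$ invariants of $M$ are the $\tau_\zeta(M)$ with $\zeta$ of odd order, so for them the conjecture is true as stated (Corollary~\ref{cor:det}). Any polynomial relation among WRT invariants of integral homology spheres and Kashaev invariants of knots which holds at infinitely many odd orders holds at all orders. Moreover, $\tau_\zeta(M)$ and $\langle K\rangle_n$ are nonzero for all large orders prime to $2$, or merely not divisible by a given $k$ (Corollary~\ref{cor:nonzero}).

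We do not prove \eqref{eq:conj} in full. The sets that remain are those whose orders converge to $0$ in $\widehat\Z$, such as $1!,2!,3!,\ldots$; see Section~\ref{sec:left}.

The proof combines an archimedean and a $p$-adic argument. Suppose for simplicity that $f(\exp(2\pi i/n))=0$ for infinitely many $n$ prime to $p$. By Galois conjugation, $f$ also vanishes at $\exp(-2\pi ip^j/n)$ for every $j$. We compute the leading term of this value as $n\to\infty$. It is a finite sum of oscillating terms, and their coefficients are the values of \emph{linearly independent elements of $\C\otimes\cH$} at a root of unity of order $p^j$. We know nothing about the frequencies, so for a fixed $j$ we cannot exclude cancellation. However, the limiting phases for the various $j$ are radicals over one finitely generated field. Since the elements of $\cH$ are $p$-adic analytic functions, cancellation for all $j$ turns out to be impossible.

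The shape of the leading term is that of Zagier's quantum modularity conjecture \cite{Z} and of its matrix-valued refinement by Garoufalidis and Zagier \cite{GZ}. These have been proved for particular knots and manifolds, see \cite{GZ,BD,W} and the account in \cite{GRW}. We need a modular transformation law for all hypergeometric elements, with growth and integrality properties, so we prove one here. The idea of comparing $q$-factorials at $\tau$ and $-1/\tau$ through Faddeev's quantum dilogarithm \cite{F}, and of organizing the result by $q$-holonomic modules, comes from those works and from \cite{GW}. The $p$-adic step borrows the embedding of a finitely generated field from Lech's proof of the Skolem-Mahler-Lech theorem \cite{L}, and is close in spirit to Monsky's work on zeros of power series at roots of unity \cite{M}.

Section~\ref{sec:prelim} contains definitions and a descent lemma. The transformation law is proved for finite multisums in Section~\ref{sec:multi}, and for their limits in Section~\ref{sec:limit}. Section~\ref{sec:asymp} extracts the leading term, and Section~\ref{sec:padic} gives the $p$-adic argument. The main theorem is proved in Section~\ref{sec:zeros}. Section~\ref{sec:remarks} discusses its limits.

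\section{Preliminaries}\label{sec:prelim}

We write $\e(x)=\exp(2\pi ix)$. The order of vanishing at a point $x$ is $v_x$, and the denominator of $x\in\Q$ is $\den x$. The letter $C$ denotes a positive constant which may change from line to line. We define $(x;q)_n$ for all $n\in\Z$ by $(x;q)_0=1$ and $(x;q)_{n+1}=(1-xq^n)(x;q)_n$. Thus $1/(q)_n=0$ for $n<0$.

\subsection{The ring $\cH$}
We use two known facts.
\begin{itemize}
\item[(H1)] The Taylor expansion at any one root of unity is injective on $\cH$ \cite[\S5]{H1}.
\item[(H2)] A Galois equivariant family of series $f_\zeta\in\Q(\zeta)[[q-\zeta]]$, indexed by the roots of unity, comes from $\cH$ if and only if the following holds. For each prime $p$ and each root of unity $\zeta_0\in\C_p$, there is an analytic function on the disc $|q-\zeta_0|<1$, bounded by $1$, whose expansions at the roots of unity in that disc are the $f_\zeta$. This is the gluing description in \cite[\S1.3]{GSWZ}.
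\end{itemize}
By (H1) we may regard $\cH_\C=\C\otimes\cH$ as a subring of $\C[[q-1]]$. It contains $q^{-1}$ and is stable under $d/dq$.

\subsection{Hypergeometric elements}\label{sec:hyp}
By a \emph{multisum} we mean a sequence
\begin{equation}\label{eq:multisum}
F(m)=\sum_{l\in\Z^r}q^{Q(m,l)}\prod_{j=1}^N(q)_{L_j(m,l)}^{\epsilon_j},\qquad m\in\Z,
\end{equation}
the sum being restricted to the $l$ for which all $L_j(m,l)\ge0$. Here $\epsilon_j=\pm1$, and $Q$ and the $L_j$ are polynomials with integer coefficients, of degrees at most $2$ and $1$. We require that $L_1=m$, and that for every nonzero $l\in\R^r$ the linear part of some $L_j$ is negative at $(0,l)$. The sum is then finite. Further linear inequalities can be imposed by inserting factors $(q)_L/(q)_L$.

We call $f\in\cH$ \emph{hypergeometric} if there is a $\Q(q)$-linear combination $F$ of multisums such that
\[
F(m)\in\Z[q^{\pm1}],\qquad F(m)\equiv f\pmod{(q)_m}\qquad(m\ge0).
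\]
These elements form a $\Z[q^{\pm1}]$-subalgebra of $\cH$. The individual terms of \eqref{eq:multisum} need not tend to $0$.

\begin{lemma}\label{lem:top}
The invariant $J_M$ of an integral homology sphere is hypergeometric. For every knot $K$ there is a hypergeometric element whose value at $\e(1/n)$ is $\langle K\rangle_n$ for all $n$.
\end{lemma}

\begin{proof}
We use the formulas of \cite[\S\S6--10]{H2}. Present $M$ by surgery with framings $\epsilon_i=\pm1$ on an algebraically split link, and let $\mathcal L$ be that link with zero framings. Then
\[
J_M=\sum_{k_1,\ldots,k_s\ge0}J_{\mathcal L}(P'_{k_1},\ldots,P'_{k_s})\prod_i(-\epsilon_i)^{k_i}q^{-\epsilon_ik_i(k_i+3)/4}.
\]
The element for a knot is $\sum_{k\ge0}J_K(P''_k)\prod_{i=1}^k(2-q^i-q^{-i})$. In both series, each term is a Laurent polynomial divisible by $(q)_k$, where $k$ is its largest index. The colors $P'_k$ and $P''_k$ are linear combinations of the irreducible representations $V_0,\ldots,V_k$. The coefficient of $V_i$ is a sign times a power of $q$ times a ratio of $q$-factorials of affine forms in $k$ and $i$. The colored Jones polynomials themselves are finite sums of terms of this kind \cite[\S3]{GL1}.

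Hence the partial sum $F(m)$ over all indices $\le m$ has the form \eqref{eq:multisum}, except for a sign $(-1)^{\text{linear}}$ and coefficients of $Q$ in $\frac14\Z$. Splitting the summation variables into classes modulo $4$ expresses $F$ as a $\Q(q^{1/4})$-linear combination of multisums. Since $F(m)\in\Q(q)$, we may replace each coefficient by its component in $\Q(q)$.
\end{proof}

\subsection{Functions of exponential type}
Let $\cR$ be the ring of functions $w(z,\tau)$ which are holomorphic and $O(e^{C|\tau|})$ on some region
\[
\re\tau>C,\qquad |z|<|\tau|/C.
\]
Two functions are identified if they agree on a smaller such region. This is an integral domain, stable under $z\mapsto z+1$ and $\tau\mapsto\tau+1$. Let $\cR_0$ be the subring of functions of $\tau$ alone.

A nonzero element of $\cR_0$ cannot vanish at all large terms of infinitely many distinct progressions $\tau_j+\Z$, and it cannot decay faster than every exponential along the real axis. These are forms of Carlson's theorem; see \cite[Chapters 5, 6, 9]{Boas}.

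A submodule $U$ is \emph{saturated} if $\Delta w\in U$ with $\Delta\ne0$ implies $w\in U$.

\begin{lemma}\label{lem:descent}
A nonzero saturated submodule of $\cR^d$ which is stable under both translations contains a nonzero vector with entries in $\C[\e(z),\e(\tau)]$. A nonzero saturated submodule of $\cR_0^d$ which is stable under $\tau\mapsto\tau+1$ contains a nonzero vector with entries in $\C[\e(\tau)]$.
\end{lemma}

\begin{proof}
Over the fraction field, the reduced echelon basis of the submodule is translation invariant. So it suffices to show that an invariant quotient $g=w_1/w_2$ is rational in the exponentials.

Let $w_1,w_2\in\cR_0$. By periodicity, $g$ is a meromorphic function of $\e(\tau)\in\C^\times$. If it is not rational, then by Picard's theorem it takes some value $c$ at infinitely many points. Then $w_1-cw_2$ vanishes on infinitely many progressions, so $g=c$, a contradiction.

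Let $w_1,w_2\in\cR$, and fix a large integer $N$. By periodicity, $g$ is a meromorphic function on $(\C^\times)^2$ in the coordinates $\e(z)$ and $\e(z-\tau/N)$. Apply the first case on the lines $z=z_0$ and, with period $N$, on the lines $z=z_0+\tau/N$. It shows that $g$ is rational in each coordinate for generic values of the other. By Hurwitz's theorem \cite[Chapter IX]{BM}, $g$ is rational. As it has period $1$ in $\tau$, it lies in $\C(\e(z),\e(\tau))$.
\end{proof}

\section{Modular transformation of multisums}\label{sec:multi}

\subsection{Functions on strips}
Set
\[
D=\{\tau\mid|\tau|>\tfrac12,\ |\arg\tau|<\tfrac{3\pi}4\},\quad q=\e(\tau),\quad\tq=\e(-1/\tau),\quad b=\sqrt\tau.
\]
On $D$ we have $\re b>|b|/3$. The real linear form $h(z)=\re(z/b)/\re b$ satisfies $h(\tau)=1$ and $h(1)=1/|\tau|$. For integers $k,\tk$ and $z=k\tau-\tk$ we have
\[
\e(z)=q^k,\qquad\e(z/\tau)=\tq^{\,\tk},\qquad h(z)=k-\tk/|\tau|.
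\]

For $R\ge10$, let $\cO_R$ be the ring of functions of $\tau\in D$ and of some variables $z_i$ which are holomorphic and $O(e^{C(|\tau|+\sum|z_i|)})$ for $|h(z_i)|<R$. We allow a further holomorphic parameter $u$ in a small fixed disc. Let $\cO_R^+$ be obtained by inverting the nonzero polynomials in $q$ and the nonzero polynomials in $\tq$. For functions of $\tau$ alone we write $\cO$ and $\cO^+$. An element $W(z,\tau)$ of $\cO_R$ restricts to an element of $\cR$, and is determined by this restriction.

\begin{lemma}\label{lem:solve}
Let $W\in\cO_R$, and let $z$ be one of its variables.
\begin{enumerate}
\item There is $H\in\cO_R$ with $H(z+1)-H(z)=W(z)$. It has period $1$ in every other variable $z_i$ in which $W$ does.
\item If $W$ has period $1$ in $z$, then it is a Laurent polynomial in $\e(z)$ with coefficients in $\cO_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Between the lines $\pm\frac14+ib\R$ we have $|\cos\pi w|\ge e^{|w|/C}/C$, uniformly in $\tau$. For a large integer $N$ and $0<|\tau|h(z)<1$, put
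\[
H(z)=\cos^{2N}(\pi z)\int_{ib\R}\frac{W(w)}{\cos^{2N}(\pi w)}\,\frac{dw}{1-\e(z-w)}.
\]
This is holomorphic in all variables, since the contour can locally be kept fixed as $\tau$ varies. Moving the contour to $\pm\frac14+ib\R$ continues $H$, with the required bound, to $-\frac18\le|\tau|h(z)\le\frac98$. The residue at $w=z$ gives $H(z+1)-H(z)=W(z)$. This equation extends $H$ to $|h(z)|<R$ in $O(|\tau|)$ steps, which preserves the bound.

(2) Every $z$ has an integer translate with $0\le|\tau|h(z)<1$, and there $|z|\le3|\im z|+1$. So $W$ is entire in $z$ and grows like $e^{C|\im z|}$, with $C$ independent of the other variables. Its Fourier series is therefore finite, and the Fourier integrals lie in $\cO_R$.
\end{proof}

Faddeev's quantum dilogarithm \cite{F} is defined, for $-1<h(z)<1/|\tau|$, by
\[
\log S(z)=\int_{\R+i/(2|b|)}\frac{e^{wt}}{(e^{bt}-1)(e^{t/b}-1)}\,\frac{dt}t,\qquad w=\frac{z+\tau}b.
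\]
It extends meromorphically to all $z$ by the equations
\begin{equation}\label{eq:S}
S(z)=(1-q\,\e(z))\,S(z+\tau),\qquad S(z-1)=(1-\tq\,\e(z/\tau))\,S(z).
\end{equation}
With $a=\e(u)$ and $\tilde a=\e(u/\tau)$, these give
\begin{equation}\label{eq:poch}
(\tilde a\tq;\tq)_{\tk}=\frac{S(u+k\tau-\tk)}{S(u)}\,(aq;q)_k\qquad(k,\tk\in\Z).
\end{equation}

\begin{lemma}\label{lem:S}
Uniformly for $\tau\in D$, each of the following is holomorphic and $O(e^{C(|\tau|+|z|)})$: the function $S(z)$ for $-R\le h(z)\le0$, the function $1/S(z)$ for $0\le h(z)\le R$, and both functions for $z$ in a small fixed disc about $0$.
\end{lemma}

\begin{proof}
The strip $-1+\frac1{4|\tau|}\le h(z)\le\frac3{4|\tau|}$ has width greater than $1$ and contains a fixed disc about $0$. By the first equation of \eqref{eq:S}, it suffices to show that $\log|S(z)|=O(|\tau|+|z|)$ there. On the contour we have
\begin{align*}
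C|e^{bt}-1|&\ge\max(1,e^{\re b\,\re t}),\\
C|e^{t/b}-1|&\ge\min(1,|t/b|)\max(1,e^{\re(1/b)\re t}).
\end{align*}
If $\im w\ge0$, the integrand is therefore $O(|b||t|^{-2})$, and the integral is $O(|b|^2)$. If $\im w\le0$, the same bound holds on $\R-i/(2|b|)$. The two integrals differ by the contribution of the pole $t=0$, which is
\[
-\pi i\bigl(w^2-(b+b^{-1})w+\tfrac16(b^2+b^{-2}+3)\bigr).
\]
Its real part is $O(|b|^2+|bw|)$, because $\re w=O(|b|)$.
\end{proof}

\subsection{The module of a multisum}
Fix a multisum \eqref{eq:multisum}. Write $k=(k_0,\ldots,k_r)=(m,l)$ and $X_i=q^{k_i}$, and let $e_i$ be the standard basis vectors. For an integer $c\ge0$ put
\[
t_c(k)=t_c(k;q,a)=q^{Q(k)}\prod_{j=1}^N\frac{(aq;q)_{L_j(k)-c}^{\,1+\epsilon_j}}{(q)_{L_j(k)+c}}.
\]
This vanishes unless $m\ge-c$ and $|l|\le C(|m|+1)$. It has a pole of order at most $2N$ at $a=1$. For a fixed large $c_1$, the recursion of $(x;q)_n$ gives Laurent polynomials $P_c,P^\pm_{c,i}\in\Z[a,q^{\pm1},X_0^{\pm1},\ldots,X_r^{\pm1}]$ such that
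\begin{equation}\label{eq:cert}
t_c(k)=P_c\,t_{c+1}(k),\qquad t_c(k\pm e_i)=P^\pm_{c,i}\,t_{c+c_1}(k)\qquad(k\in\Z^{r+1}).
\end{equation}

Let $B$ be the $\C(q)$-span of the sequences obtained from
\begin{equation}\label{eq:gens}
m\longmapsto\sum_lq^{\nu\cdot k}\,t_c(k)\qquad(\nu\in\Z^{r+1},\ c\ge0)
\end{equation}
by taking the coefficient of $(a-1)^{-j}$ for some $j\ge0$. It contains $F$, which is the case $\nu=0$, $c=j=0$. Each of these generators $G$ satisfies
\begin{equation}\label{eq:denoms}
G(m)=0\quad(m\le-C),\qquad G(m)\in\Z\bigl[q^{\pm1},1/(q)_{C(|m|+1)}\bigr].
\end{equation}
By \eqref{eq:cert}, $B$ is stable under $X^{\pm1}$ and $T^{\pm1}$, where $X$ is multiplication by $q^m$ and $(TG)(m)=G(m+1)$.

The module $B$ is $q$-holonomic. Indeed, $q$-holonomic modules are closed under subquotients, extensions, tensor products, linear substitutions of the variables, and passage to coinvariants of shifts (Sabbah \cite{S}; see \cite[\S\S4--5]{GL2}). The functions $q^{Q(k)}$ and $1/(q)_n$ generate such modules. So does each Laurent coefficient of $(aq;q)_n$ at $a=1$, since these coefficients satisfy a triangular first order system, and only those of order at most $2N$ occur in $B$. In particular,
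\begin{equation}\label{eq:finite}
\dim_{\C(q)}B'/(T-1)B'<\infty\quad\text{for every submodule }B'\subset B.
\end{equation}
For a linear combination of multisums, we let $B$ be the sum of their modules.

\begin{proposition}\label{prop:multi}
For $G\in B$ and $R\ge10$ there are finitely many $G_i\in B$ and $W_i\in\cO_R^+$ such that, as meromorphic functions of $\tau\in D$,
\begin{equation}\label{eq:multi}
G(\tm;\tq)=\sum_iW_i(m\tau-\tm,\tau)\,G_i(m;q)\quad\text{whenever }\bigl|m-\tm/|\tau|\bigr|<R.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $G$ is a generator. Consider formal products $Wt_c$, where $W\in\cO_R$ depends on $z=(z_0,\ldots,z_r)$, $u$ and $\tau$. We set $X_i=\e(z_i)$ and $a=\e(u)$, and identify $Wt_c$ with $WP_ct_{c+1}$. For $1\le i\le r$ define commuting operators
\[
\tilde T_i(Wt_c)=W(z-e_i)\,t_c,\qquad T_i(Wt_c)=W(z+\tau e_i)\,P^+_{c,i}\,t_{c+c_1}.
\]
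Each of them lowers $R$ by at most $2$. The number of times we use them depends only on $r$, so we start with a larger $R$. The substitution $z=k\tau-\tk$ turns $Wt_c$ into the function $W(k\tau-\tk)\,t_c(k)$ of $(k,\tk)$. It turns $T_i$ and $\tilde T_i$ into the unit shifts of $k_i$ and $\tk_i$.

The function $\tq^{\,\nu\cdot\tk}\,t_{c_0}(\tk;\tq,\tilde a)$ arises in this way from a product $\phi=Wt_c$, for all large $c$. Indeed, \eqref{eq:poch} converts each numerator of $t_{c_0}$ into the corresponding numerator of $t_c$. The inverse of \eqref{eq:poch} at $u=0$ does the same for each denominator. When $c$ is large, the arguments of $S$ have $h<0$ in the first case and $h>0$ in the second, so Lemma~\ref{lem:S} applies. The powers of $\tq$ are converted by
\[
\tq^{\,\tk_i\tk_j}=\e(-z_iz_j/\tau)\,q^{k_ik_j},\qquad\tq^{\,\tk_i}=\e(z_i/\tau),\qquad q^{k_i}=\e(z_i),
\]
and these exponentials are units of $\cO_R$. The first equation of \eqref{eq:S} and the quasi-periodicity of the exponentials give $T_i\phi=\phi$.

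Introduce anticommuting symbols $x_i,\tilde x_i$ for $1\le i\le r$, and put
\[
d=\sum_i(T_i-1)x_i,\qquad\tilde d=\sum_i(\tilde T_i-1)\tilde x_i.
\]
The differential $\tilde d$ is exact in positive degree in the $\tilde x_i$. To see this, let $\tilde x_i\alpha+\beta$ be $\tilde d$-closed, where $\alpha,\beta$ involve no $\tilde x_j$ with $j\ge i$. Then $\alpha$ is fixed by the $\tilde T_j$ with $j>i$. By Lemma~\ref{lem:solve}(1), $\alpha=(\tilde T_i-1)\alpha'$ with $\alpha'$ fixed by the same operators. Subtracting $\tilde d\alpha'$ removes $\tilde x_i$, and we continue by induction.

Put $\omega_0=\phi\,\tilde x_1\cdots\tilde x_r$, which is killed by $d$ and $\tilde d$. Given such a form $\omega_s$ of degree $r-s>0$ in the $\tilde x_i$, choose $\eta_s$ with $\tilde d\eta_s=\omega_s$, and put $\omega_{s+1}=-d\eta_s$. This is again killed by $d$ and $\tilde d$. We arrive at
\[
\omega_r=W't_{c'}\,x_1\cdots x_r,\qquad\omega_0-\omega_r=(d+\tilde d)\sum_s\eta_s.
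\]
Since $\tilde d\omega_r=0$, Lemma~\ref{lem:solve}(2) shows that $W'$ is a finite sum $\sum_{\mu\in\Z^r}W_\mu(z_0,u,\tau)X_1^{\mu_1}\cdots X_r^{\mu_r}$.

Now fix $m$ and $\tm$, and generic $\tau$ and $u$. Choose a \emph{staircase}, by which we mean a doubly infinite path in $\Z^2$ with steps $(1,0)$ and $(0,1)$ whose vertices $(n,\tilde n)$ satisfy $\bigl|n-\tilde n/|\tau|\bigr|\le3$. The product of $r$ staircases is an $r$-cycle in the cubical complex with vertices $(l,\tilde l)\in\Z^{2r}$. Our forms define cochains near this cycle, with coboundary $d+\tilde d$. They have finite support on it, because each $t_c(m,\cdot)$ has finite support. So $\omega_0$ and $\omega_r$ have the same sum over the cycle. A staircase has exactly one step from $n$ to $n+1$ for each $n$, and exactly one from $\tilde n$ to $\tilde n+1$ for each $\tilde n$. Therefore
\[
\sum_{\tilde l}\tq^{\,\nu\cdot\tk}\,t_{c_0}(\tm,\tilde l;\tq,\tilde a)=\sum_\mu W_\mu(m\tau-\tm,u,\tau)\sum_lq^{\mu\cdot l}\,t_{c'}(m,l;q,a).
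\]
The $W_\mu$ are holomorphic at $u=0$, and $a-1$ and $\tilde a-1$ are local coordinates there. Comparing principal parts and constant terms gives \eqref{eq:multi}. The bounds on the coefficients follow from Cauchy's inequalities.
\end{proof}

\section{Modular transformation of hypergeometric elements}\label{sec:limit}

Fix a nonzero hypergeometric element $f$, a sequence $F$ defining it, and the module $B$ of $F$. Most sequences in $B$ have many poles and do not converge in any sense. We remove them in two steps, using Lemma~\ref{lem:descent}.

\subsection{Summable sequences}
Let $B_1\subset B$ consist of the sequences $G$ such that, for some $C$,
\[
v_\zeta(G(m))\ge m/\ord\zeta-C\quad\text{for all $m$ and all roots of unity $\zeta$}.
\]
Let $B_\infty\subset B_1$ consist of the sequences of finite support. Both are stable under $T^{\pm1}$ and under the principal ideal domain $A=\C(q)[X^{\pm1}]$.

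Let $\kappa\in\{1,\infty\}$. We call a family of meromorphic functions $\phi_{m,\tm}(\tau)$ \emph{$\kappa$-small} if there is a real cone $\{\tau>C',\ |z|<\tau/C'\}$ with the following property. For each compact subset $\Omega$ of the cone there is $C$ such that
\[
v_x(\phi_{m,\tm})\ge\kappa m/\den x-C\quad\text{whenever }m\ge C,\ x\in\Q,\ (mx-\tm,x)\in\Omega.
\]
For $G\in B$, the family $G(m;q)$ is $\kappa$-small if and only if $G\in B_\kappa$. To see this, take for $\Omega$ a unit square.

\begin{lemma}\label{lem:small}
The $A$-module $B/B_\kappa$ is torsion free. Suppose that $G_1,\ldots,G_d\in B$ are $A$-linearly independent modulo $B_\kappa$, that $W_i\in\cR$, and that
\[
\sum_iW_i(m\tau-\tm,\tau)\,G_i(m;q)
\]
is $\kappa$-small. Then all $W_i=0$.
\end{lemma}

\begin{proof}
Let $0\ne\Delta\in\cR$. We claim that, for large $m$, the orders of vanishing of $\Delta(m\tau-\tm,\tau)$ at the points of a compact set $\Omega$ are bounded. Near a point $(z_0,\tau_0)$ write $\Delta=(\tau-\tau_0)^j\Delta_1$, where $\partial_z^n\Delta_1(z_0,\tau_0)\ne0$ for some $n$. Then $(\partial_z+m^{-1}\partial_\tau)^n\Delta_1$ has no zero in a fixed neighborhood when $m$ is large. So the order is at most $j+n$ there, and the claim follows by compactness.

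Consequently a family is $\kappa$-small if its product with $\Delta(m\tau-\tm,\tau)$ is. This proves the first assertion. It also shows that the vectors $(W_i)$ giving $\kappa$-small families form a saturated submodule of $\cR^d$. This submodule is stable under the two translations, since they amount to the substitutions $\tm\mapsto\tm-1$ and $(\tm,\tau)\mapsto(\tm+m,\tau+1)$. By hypothesis it contains no nonzero vector over $\C[\e(z),\e(\tau)]$. So it is zero by Lemma~\ref{lem:descent}.
\end{proof}

For $G\in B_1$, the sum $\sum_mG(m)$ converges in $\C((q-\zeta))$ for every root of unity $\zeta$. Let $\Sigma G$ be the resulting family of Laurent series, and put
\[
V=\C(q)+\Sigma B_1.
\]
This space has finite dimension over $\C(q)$ by \eqref{eq:finite}. It contains $f=\Sigma(T-1)F$. For $g\in V$, both $g(q)$ and $g(\tq)$ are Laurent series in $\tau-x$ at each rational $x\in D$. Identities between such expressions will be meant in this sense.

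\begin{proposition}\label{prop:V}
For $g\in V$ there are $g_i\in V$ and $w_i\in\cO^+$ such that $g(\tq)=\sum_iw_i(\tau)g_i(q)$ at every rational point of $D$.
\end{proposition}

\begin{proof}
We may assume that $g=\Sigma G$ with $G\in B_1$. Take \eqref{eq:multi} with $R$ large. Since $B/B_1$ is torsion free, the $A$-module generated by the $G_i$ is the direct sum of its intersection with $B_1$ and a free module. Rewrite \eqref{eq:multi} using generators adapted to this decomposition.

The left side of \eqref{eq:multi} is $1$-small. Indeed, $\e(-1/x)$ has order $x\den x$, and $\tm/(x\den x)=m/\den x+O(1)$ on a compact set $\Omega$. After clearing denominators, Lemma~\ref{lem:small} shows that the coefficients of the free part vanish. So we may assume that all $G_i\in B_1$.

By Lemma~\ref{lem:solve}, choose $H_i$ with $H_i(z-1)-H_i(z)=W_i(z)$, and put
\begin{align*}
H(m,\tm)&=\sum_iH_i(m\tau-\tm,\tau)\,G_i(m;q),\\
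I(m,\tm)&=H(m+1,\tm)-H(m,\tm).
\end{align*}
Then $H(m,\tm+1)-H(m,\tm)=G(\tm;\tq)$. Hence $I(m,\tm)$ does not depend on $\tm$ in the range where it is defined. Sum the increments of $H$ along a staircase for the rational point $x$. Along it $H$ vanishes for $m\ll0$ and tends to $0$ in $\C((\tau-x))$ as $m\to\infty$. We obtain
\[
g(\tq)=-\sum_mI(m,\cdot).
\]

The $A$-module generated by the $G_i$ and $TG_i$ is the direct sum of a submodule of $B_\infty$ and a free module with a basis $G'_j\in B_1$. Accordingly, write
\[
I(m,\tm)=\sum_jI_j(m\tau-\tm,\tau)\,G'_j(m;q)+I'(m,\tm),
\]
where $I'$ vanishes for all but finitely many $m$. Lemma~\ref{lem:small} with $\kappa=\infty$ gives $I_j(z-1)=I_j(z)$. By Lemma~\ref{lem:solve}(2), $I_j$ is a Laurent polynomial in $\e(z)=q^m$ over $\cO^+$. So the first part of $I$ sums to an $\cO^+$-linear combination of elements $\Sigma(X^nG'_j)\in V$.

It also follows that $I'(m,\tm)$ is independent of $\tm$. For each $m$ it is therefore a single function on $D$. It belongs to $\cO^+$, because $m\tau-\tm=O(|\tau|)$ for the admissible $\tm$.
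\end{proof}

\subsection{Return to $\cH$}
Let $V_0\subset V$ be the subspace of families which have poles at only finitely many roots of unity.

\begin{proposition}\label{prop:V0}
The space $V_0$ is spanned over $\C(q)$ by elements of $\cH$.
\end{proposition}

\begin{proof}
The subspace $\{G\in B_1\mid\Sigma G\in V_0\}$ of $B$ is stable under $\operatorname{Aut}(\C)$. It is therefore spanned by $\Q(q)$-linear combinations $G$ of the generators of $B$. After multiplying such a $G$ by a polynomial, we may assume that it satisfies \eqref{eq:denoms} and that $\Sigma G$ has no pole at all. The family $\Sigma G$ is Galois equivariant. We verify (H2) for it.

Let $\zeta_0\in\C_p$ have order $n_0$ prime to $p$. For $0<\rho<1$ let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$ about $\zeta_0$. For $m\ge1$ with $G(m)\ne0$ we can write
\[
G(m)=U\prod_{n\le Cm}\Phi_n(q)^{\lambda_n},\qquad U\in\Z[q^{\pm1}],\quad\lambda_n\ge m/n-C,
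\]
where $\Phi_n$ is the $n$th cyclotomic polynomial. We have $|U|_\rho\le1$, and $|\Phi_n|_\rho=1$ unless $n=n_0p^i$.

Put $\beta_i=-\log|q^{n_0p^i}-1|_\rho$ and $\beta_{-1}=0$. Then $-\log|\Phi_{n_0p^i}|_\rho=\beta_i-\beta_{i-1}\ge0$. Also $\beta_{i+1}\le p\beta_i$ for $i\ge0$, because $|y-\xi|_\rho\ge|y-1|_\rho$ for $y=q^{n_0p^i}$ and $\xi^p=1$. Let $j$ be maximal with $n_0p^j\le Cm$. Partial summation gives
\begin{align*}
-\log|G(m)|_\rho&\ge\sum_{i=0}^j\Bigl(\frac m{n_0p^i}-C\Bigr)(\beta_i-\beta_{i-1})\\
&\ge\frac m{2n_0}\sum_{i=0}^j\frac{\beta_i}{p^i}-C\beta_j\ge\Bigl(\frac{j+1}{2C}-C\Bigr)\beta_j.
\end{align*}
Thus $|G(m)|_\rho\to0$. Moreover, $|G(m)|_\rho\le1$ for all $m$ beyond a bound $m_0$ that does not depend on $\rho$.

On a closed disc of radius $\rho$, only finitely many $G(m)$ have poles. So $\sum G(m)$ converges to a meromorphic function on $|q-\zeta_0|<1$, whose expansions at the roots of unity are those of $\Sigma G$. It has no poles. For each $m<m_0$ we have $\limsup_{\rho\to1}|G(m)|_\rho\le1$. Hence the function is bounded by $1$.
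\end{proof}

\begin{theorem}\label{thm:mod}
Let $f\ne0$ be hypergeometric. There are $f_1=f,f_2,\ldots,f_d\in\cH$, linearly independent over $\C(q)$, and a $d\times d$ matrix $W$ over $\cO^+$, such that the column vector $\f=(f_i)$ satisfies
\begin{equation}\label{eq:mod}
\f(\e(-1/\tau))=W(\tau)\,\f(\e(\tau))
\end{equation}
at every rational point of $D$. Moreover, for $\re\tau$ large,
\begin{equation}\label{eq:three}
W(\tau)=W\Bigl(\frac\tau{\tau+1}\Bigr)W(\tau+1).
\end{equation}
\end{theorem}

\begin{proof}
Take a basis $f_1=f,\ldots,f_d\in\cH$ of $V_0$, and complete it by $g_1,\ldots,g_n$ to a basis of $V$. Consider the vectors $(w_j)\in\cR_0^n$ for which $\sum w_jg_j$ has no pole at the large rationals outside a discrete subset of $\R$. They form a saturated submodule, stable under translation. It contains no nonzero vector over $\C[\e(\tau)]$, by the definition of $V_0$. So it is zero by Lemma~\ref{lem:descent}. Hence no $g_j$ occurs when $f_i(\tq)$ is expanded by Proposition~\ref{prop:V}. This proves \eqref{eq:mod}.

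In the same way, no nonzero row vector over $\cR_0$ annihilates $\f(\e(\tau))$ at all large rationals. Applying \eqref{eq:mod} at $\tau/(\tau+1)$ and at $\tau+1$ shows that both sides of \eqref{eq:three} carry $\f(\e(\tau))$ to $\f(\e(-1/\tau))$. Their difference, multiplied by a polynomial in $\e(\tau)$, has entries in $\cR_0$. So it is zero.
\end{proof}

\section{Asymptotics at rational points}\label{sec:asymp}

\begin{theorem}\label{thm:asymp}
Let $f\ne0$ be hypergeometric, and let $x\in\Q$. There exist $\gamma\in SL_2(\Z)$ with $\gamma(\infty)=x$, a positive function $\mathcal E$, a nonzero polynomial $\Pi$, real functions
\[
\vartheta_j(s)=\theta_{j,0}\log s+\sum_{\nu=1}^\mu\theta_{j,\nu}s^{\nu/\mu},
\]
and a nonempty finite family $g_j\in\cH_\C$, linearly independent over $\C(q)$, such that
\[
\Pi(\e(s))\,f(\e(\gamma s))=\mathcal E(s)\Bigl(\sum_je^{i\vartheta_j(s)}g_j(\e(s))+o(1)\Bigr)
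\]
as $s\to+\infty$ in any fixed class of $\Q/\Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: a difference equation.}
Let $\cF$ be the field of germs of meromorphic functions at $s=\infty$. There are $\gamma$ with $\gamma(\infty)=x$ and a matrix $L$ over $\cF$ such that
\[
\f(\e(\gamma s))=L(s)\,\f(\e(-1/s))
\]
at all large rationals. We prove this by induction on $\den x$. It is clear for $x\in\Z$. Otherwise we may translate $x$ into $(-1,0)$. Then $x'=-1/x>1$ has a smaller denominator. If $\gamma',L'$ belong to $x'$, we take $\gamma s=-1/\gamma's$ and $L(s)=W(\gamma's)L'(s)$.

Let $w$ be the first row of $LW$. Then $f(\e(\gamma s))=w(s)\,\f(\e(s))$, and $w\ne0$ by (H1).

Let $\mathcal W$ be the $\cF$-span of the rows of $W(s)$. By \eqref{eq:three}, it is contained in the span of the rows of $W(s+1)$, which has the same dimension. So $\mathcal W$ is stable under $s\mapsto s+1$. By \eqref{eq:three} again, its dimension is at most the rank of $W(s/(s+1))$, which is the rank of $W$. Hence $\cF$-independent elements of $\mathcal W$ are independent over all meromorphic functions.

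Let $Y$ be the matrix with rows $w(s),\ldots,w(s+n-1)$, where $n$ is maximal such that these are independent. Then $Y$ has rank $n$, and
\[
Y(s+1)=\mathcal A(s)Y(s),\qquad\mathcal A\in GL_n(\cF).
\]
We multiply $w$ and $Y$ by a polynomial $\Pi(\e(s))$, so that $Y$ has entries in $\cR_0$.

\emph{Step 2: normal form.}
By the formal classification of difference systems \cite{T,P}, this system has a formal fundamental matrix $\hat P(s)E(s)$, where $\hat P\in GL_n(\C((s^{-1/\mu})))$ for some $\mu\ge1$, and
\[
E=\bigoplus_jE_j,\qquad E_j(s)=e^{\varphi_j(s)}s^{N_j},\qquad\varphi_j(s)=\lambda_js\log s+\sum_{\nu=1}^\mu c_{j,\nu}s^{\nu/\mu}.
\]
Here $\lambda_j\in\Q$, and $N_j$ is a constant matrix with a single eigenvalue $\alpha_j$. Given $K$, a sufficiently long truncation $P$ of $\hat P$ transforms $Y$ into $Z=P^{-1}Y$ with
\begin{equation}\label{eq:Z}
E(s+1)^{-1}Z(s+1)=E(s)^{-1}\bigl(1+O(s^{-K})\bigr)Z(s).
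\end{equation}
Let $\rho(t)$ be the one among the functions $\re\varphi_j(t)$ which is largest for large real $t$. Its derivative is also eventually the largest. Call $j$ \emph{dominant} if $\re\varphi_j=\rho$ on the real axis. Below, $C_0$ depends on the $N_j$ but not on $K$.

For large $t\ge|y|$ we have
\[
\re\varphi_j'(t+iy)\le\rho'(t)+Cy^2t^{-2}+C|y|t^{-1-1/\mu}.
\]
The integral of the last two terms over that range is $O(|y|)$. So for large $t_0\ge|y|$ and $t\in t_0+\Z_{\ge0}$, iteration of \eqref{eq:Z} gives
\begin{equation}\label{eq:growth}
\|Z(t+iy)\|\le Ce^{C|y|}\,t^{C_0}e^{\rho(t)-\rho(t_0)}\,\|Z(t_0+iy)\|.
\end{equation}
The coefficient of $t\log t$ in $\rho$ is nonnegative, since otherwise $Y$ would decay faster than every exponential on the real axis. Thus $-\rho(t_0)\le Ct_0$. Taking $t_0=|y|+O(1)$, and using that $Y$ has exponential type, we get
\begin{equation}\label{eq:growth2}
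\|Z(t+iy)\|\le Ce^{C|y|}\,t^{C_0}e^{\rho(t)}\qquad(t\ge|y|+C).
\end{equation}

\emph{Step 3: the dominant coefficients.}
Let $Z_j$ be the $j$th block of rows of $Z$, with $j$ dominant. In the range of \eqref{eq:growth2} we have $\re\varphi_j(t+iy)=\rho(t)+O(|y|)$. By \eqref{eq:Z} and \eqref{eq:growth2}, the increment of $E_j^{-1}Z_j$ from $s=t+iy$ to $s+1$ is $O(e^{C|y|}t^{2C_0-K})$. For large $K$ the limit
\[
\lim_{m\to\infty}E_j(s+m)^{-1}Z_j(s+m)
\]
therefore exists. It is entire, has period $1$, and is $O(e^{C|\im s|})$. Hence it equals $p_j(\e(s))$ for a matrix $p_j$ of \emph{Laurent polynomials}.

The rows of all the $p_j$ together are linearly independent over $\C(q)$. To see this, let $Z^*$ be any vector solution of the system for $Z$ on $t_0+\Z_{\ge0}$, with $t_0$ real and large. The estimate \eqref{eq:growth} applies to it and gives, for dominant $j$,
\[
E_j(t_0)\lim_{t\to\infty}E_j(t)^{-1}Z^*_j(t)=Z^*_j(t_0)+O(t_0^{3C_0+1-K})\,\|Z^*(t_0)\|.
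\]
So the linear map from $Z^*(t_0)$ to the collection of these limits is surjective. If we choose $t_0$ with $Y(t_0)$ of rank $n$, it follows that the rows of the $p_j(\e(t_0))$ are independent.

\emph{Step 4: the leading term.}
On the real axis, up to an error $O(e^{\rho(s)}s^{3C_0+1-K})$, the block $Z_j(s)$ equals $E_j(s)p_j(\e(s))$ if $j$ is dominant, and $0$ otherwise. In the second case we sum the increments of $E_j^{-1}Z_j$ up to $s$, and use that $e^{\rho(t)-\re\varphi_j(t)}t^{2C_0-K}$ eventually increases to infinity.

Write the first row of $\hat P$ in blocks as $(\hat\pi_j)$. No $\hat\pi_j$ is zero, because $\mathcal A$ is a companion matrix, so that the rows of the invertible matrix $\hat PE$ are shifts of its first row. For the dominant $j$, expand $\hat\pi_j(s)s^{N_j}$ in the monomials $s^{\alpha_j+\nu/\mu}(\log s)^l$. Let $(\sigma,l_0)$ be the lexicographically largest pair $(\re\alpha_j+\nu/\mu,l)$ that occurs with a nonzero coefficient. For each $j$ at most one monomial attains it. If one does, let $\pi_j\ne0$ be its coefficient, a constant row vector. These data do not depend on $K$. Taking $K$ large, we find
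\[
w(s)=e^{\rho(s)}s^\sigma(\log s)^{l_0}\Bigl(\sum_je^{i\vartheta_j(s)}\pi_jp_j(\e(s))+o(1)\Bigr),
\]
where $\vartheta_j=\im\varphi_j+(\im\alpha_j)\log s$. The elements $g_j=\pi_jp_j(q)\f\in\cH_\C$ are linearly independent over $\C(q)$, by Step 3 and the independence of the $f_i$.
\end{proof}

\section{Independence at roots of unity of prime power order}\label{sec:padic}

For $\alpha\in\C$ put $q^\alpha=\sum_n\binom\alpha n(q-1)^n$. The next lemma uses the integrality of $\cH$ at all primes.

\begin{lemma}\label{lem:power}
If $\alpha_1,\ldots,\alpha_n\in\C$ are distinct modulo $\Z$, then the $q^{\alpha_j}$ are linearly independent over the fraction field of $\cH_\C$.
\end{lemma}

\begin{proof}
Take a shortest relation, divide it by its first term, and differentiate. By minimality every term is constant. So $q^\alpha$ lies in the fraction field for some $\alpha\notin\Z$.

There are a prime $\ell$ and an isomorphism $\C\simeq\C_\ell$ under which $\alpha\notin\Z_\ell$. If $\alpha$ is rational, take $\ell\mid\den\alpha$. If it is algebraic and irrational, take a prime that does not split completely in $\Q(\alpha)$. If it is transcendental, take any $\ell$.

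By (H2), $q^\alpha$ is now the expansion of a meromorphic function $y$ on the disc $|q-1|<1$. Since $qy'=\alpha y$, this function has no zeros or poles. Therefore $|\binom\alpha n|\le1$ for all $n$. On the other hand, let $\delta>0$ be the distance from $\alpha$ to $\Z_\ell$, and let $n$ be a power of $\ell$ with $|n|<\delta$. Then
\[
\prod_{j=0}^{n-1}|\alpha-j|=\prod_{j=1}^n\max(\delta,|j|)>|n!|,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $g_1,\ldots,g_n\in\cH_\C$ be linearly independent over $\C(q)$, with $n\ge1$. Let $p$ be a prime, and let $\K\subset\C$ be a finitely generated field. Only finitely many roots of unity $\zeta$ of $p$-power order satisfy a relation
\begin{equation}\label{eq:rel}
\kappa_1g_1(\zeta)+\cdots+\kappa_ng_n(\zeta)=0
\end{equation}
in which each $\kappa_j$ is a $p$-power root of an element of $\K^\times$. The $\kappa_j$ may depend on $\zeta$.
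\end{theorem}

\begin{proof}
Enlarge $\K$ so that $g_j\in\K\otimes\cH$. As $\Q_p$ has infinite transcendence degree over $\Q$, there is an isomorphism $\C\simeq\C_p$ which carries $\K$ into a finite extension $E$ of $\Q_p$. We may assume that $E$ contains the $2p$th roots of unity. Let $p^{e}$ be the number of roots of unity of $p$-power order in $E$, and let $E_\infty$ be obtained by adjoining all such roots to $E$. The group $\operatorname{Gal}(E_\infty/E)$ is topologically generated by $\sigma\colon\xi\mapsto\xi^{1+p^{e}}$.

We first simplify \eqref{eq:rel}. Divide by $\kappa_1$, so that $\kappa_1=1$. The absolute Galois group of $E_\infty$ acts on each $\kappa_j$ by a character, so averaging removes the terms with $\kappa_j\notin E_\infty$. If $\kappa_j\in E_\infty$, then $\sigma(\kappa_j)/\kappa_j$ is a root of unity of $p$-power order. We can write it as $\xi_j^{p^{e}}=\sigma(\xi_j)/\xi_j$, and then $\kappa_j\in E\,\xi_j$. Taking the trace down to $E(\zeta)$ removes the terms with $\xi_j\notin E(\zeta)$. We are left with
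\begin{equation}\label{eq:rel2}
\sum_jc_j\zeta^{a_j}g_j(\zeta)=0,\qquad c_j\in E,\quad c_1=1,\quad a_j\in\Z.
\end{equation}

Suppose that there are infinitely many such $\zeta$. Along a subsequence, each $a_j$ converges to some $\alpha_j\in\Z_p$. The series $y_j=q^{\alpha_j}g_j\in E[[q-1]]$ have bounded coefficients. They are linearly independent over $\C_p$, by Lemma~\ref{lem:power} and the hypothesis on the $g_j$. The series with integral coefficients in their $E$-span form a lattice. This lattice has a basis whose reductions to the residue field have distinct orders of vanishing at $q=1$. Let $\lambda$ be the largest of these orders. By Weierstrass preparation, every nonzero $\C_p$-linear combination of the $y_j$ has at most $\lambda$ zeros in the disc $|q-1|<1$.

Fix $N$ with $p^N>\lambda$. Take $\zeta$ in the subsequence, of order at least $p^{e+N}$, such that $a_j\equiv\alpha_j\pmod{p^N}$ for all $j$. For each $\xi$ with $\xi^{p^N}=1$, there is an automorphism of $E(\zeta)/E$ sending $\zeta$ to $\zeta\xi$. It fixes every $\zeta^{a_j-\alpha_j}$. By \eqref{eq:rel2} and (H2), the nonzero function $\sum_jc_j\zeta^{a_j-\alpha_j}y_j$ vanishes at $\zeta$, and hence at all $p^N$ points $\zeta\xi$. This is a contradiction.
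\end{proof}

\section{Zeros at roots of unity}\label{sec:zeros}

\begin{theorem}\label{thm:main}
Let $f\in\cH$ be hypergeometric, and let $k\ge1$. If $f$ vanishes at infinitely many roots of unity whose orders are not divisible by $k$, then $f=0$.

In particular, a hypergeometric element is determined by its values at any infinitely many roots of unity of odd order.
\end{theorem}

\begin{proof}
Suppose that $f\ne0$. There are a prime $p$, a power $c\ge1$ of $p$, and infinitely many integers $n$ prime to $p$ such that $cn\in N(f)$. Apply Theorem~\ref{thm:asymp} with $x=1/c$. For some integer $d$ we have
\[
\gamma s=\frac1c-\frac1{c(cs+d)}.
\]
For $l\ge1$ put
\[
s_l=\frac n{c\,p^{\mu l}}-\frac dc,\qquad\text{so that}\qquad\gamma s_l=\frac{n-p^{\mu l}}{cn}.
\]
The last fraction is in lowest terms. Therefore $f(\e(\gamma s_l))=0$ for all $l$ and all our $n$.

By a diagonal argument we pass to a subsequence along which $n$ converges in $\Z_p^\times$, and along which all the limits
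\[
\lambda_j=\lim\exp\bigl(i\theta_{j,0}\log(n/c)\bigr),\qquad
\lambda_{j,\nu,t}=\lim\exp\bigl(ip^{-t}\theta_{j,\nu}(n/c)^{\nu/\mu}\bigr)
\]
exist, for $1\le\nu\le\mu$ and integers $t\ge0$. They have absolute value $1$, and $\lambda_{j,\nu,t}$ is a $p^t$th root of $\lambda_{j,\nu,0}$.

Fix $l$. Along the subsequence, $\e(s_l)$ is eventually equal to a fixed root of unity $\zeta_l$ of order $cp^{\mu l}$. Moreover, $e^{i\vartheta_j(s_l)}$ converges to
\[
\kappa_{j,l}=\lambda_j\,(p^{-i\theta_{j,0}})^{\mu l}\,e^{-i\theta_{j,\mu}d/c}\prod_{\nu=1}^\mu\lambda_{j,\nu,\nu l}.
\]
Theorem~\ref{thm:asymp} now gives
\[
\sum_j\kappa_{j,l}\,g_j(\zeta_l)=0\qquad\text{for every }l\ge1.
\]
Let $\K$ be the field generated by the finitely many numbers $\lambda_j$, $\lambda_{j,\nu,0}$, $p^{i\theta_{j,0}}$ and $e^{i\theta_{j,\mu}d/c}$. Then the $p^{\mu l}$th power of $\kappa_{j,l}$ lies in $\K^\times$. This contradicts Theorem~\ref{thm:indep}.
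\end{proof}

By Lemma~\ref{lem:top}, the theorem applies to every polynomial over $\Z[q^{\pm1}]$ in the unified WRT and Kashaev invariants. We record the two simplest cases.

\begin{corollary}\label{cor:det}
Let $Z$ be an infinite set of roots of unity whose orders do not converge to $0$ in $\widehat\Z$. If two integral homology spheres satisfy $\tau_\zeta(M)=\tau_\zeta(M')$ for all $\zeta\in Z$, then $J_M=J_{M'}$. Likewise, if two knots have the same Kashaev invariants at the orders occurring in $Z$, then all their Kashaev invariants agree.

In particular, the $SO(3)$ invariants of $M$ at any infinitely many levels determine all its $SO(3)$ and $SU(2)$ invariants and its Ohtsuki series.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the difference of the two elements of $\cH$. For the last assertion, recall that the $SO(3)$ invariants are the values of $J_M$ at roots of unity of odd order, and that the Ohtsuki series is its expansion at $q=1$ \cite[\S1]{H2}.
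\end{proof}

\begin{corollary}\label{cor:nonzero}
Let $M$ be an integral homology sphere, $K$ a knot, and $k\ge1$. Then $\tau_{\e(1/n)}(M)\ne0$ and $\langle K\rangle_n\ne0$ for all sufficiently large $n$ not divisible by $k$.
\end{corollary}

\begin{proof}
Both elements of $\cH$ take the value $1$ at $q=1$, so they are nonzero.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{The hypotheses}
Both halves of the definition of a hypergeometric element are needed. Without the multisum, Habiro's examples \cite[\S12]{H2} give nonzero elements of $\cH$ that vanish at infinitely many odd orders. Without membership in $\cH$, finite state sums can vanish on a whole arithmetic progression. For example, the $SU(2)$ invariants of $\R P^3$ vanish at all odd orders.

The proof uses compactness, and gives no bound for the exceptional orders in Theorem~\ref{thm:main}.

\subsection{The remaining case}\label{sec:left}
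In the proof of Theorem~\ref{thm:main}, the Galois conjugates $\e(\gamma s_l)$ approach one fixed root of unity $\e(1/c)$, while the order of $\zeta_l$ is unbounded. This is why a single asymptotic formula, with finitely many unknown constants, suffices. When the orders in $N(f)$ converge to $0$ in $\widehat\Z$, no such family of conjugates exists. One would have to compare the asymptotic formulas at infinitely many rational points, and we have not been able to do this. We expect that the restriction is unnecessary.

\begin{conjecture}
For every nonzero hypergeometric element $f\in\cH$, the set $N(f)$ is finite.
\end{conjecture}

\end{document}
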